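\documentclass[11pt]{article}
\usepackage{amsmath}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\qq}{\mathrm{q\bar q}}
\newcommand{\QQ}{\mathrm{Q\bar Q}}
\newcommand{\ord}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{The Dead Cone Effect in Mean Multiplicities:\\ Two Orders beyond the MLLA}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
I calculate how many fewer light hadrons accompany a heavy quark pair than a light one in e$^+$e$^-$ annihilation. The result is complete, at full colour, through relative order $\alpha_s^{3/2}(m)$, two orders beyond the MLLA. The expected energy independence of this deficit holds to all orders at large $N_c$. For $N_c=3$ it fails by a small calculable amount.
\end{abstract}

\section{Multiplicity Deficit in Heavy Quark Events}

One of the coherence tests at LEP reviewed by Passon \cite{passon} is the constant multiplicity difference between b and light quark events, a consequence of the dead cone \cite{dkt}. Let $N_{\qq}(W)$ and $N_{\QQ}(W)$ be the mean numbers of light hadrons produced at energy $W$ by the vector current of a light quark and of a quark Q with pole mass $m$. Weak decay products of Q hadrons are not counted. For $W\gg m\gg\Lambda$ the modified leading logarithmic approximation (MLLA) gives \cite{schumm}
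\begin{equation}\label{mlla}
\Delta(W)\equiv N_{\qq}(W)-N_{\QQ}(W)=N_{\qq}(W_0)\,[1+\ord(\alpha_s(m))],
\qquad W_0=\sqrt{e}\,m .
\end{equation}
The expansion parameter is $\sqrt{\alpha_s}$.

Petrov and Kisselev \cite{pk} computed corrections to (\ref{mlla}) from a single cascading gluon. Dokshitzer, Fabbri, Khoze and Ochs \cite{dfko} pointed out that this does not give the full $\ord(\alpha_s)$ term, and evaluated two $\pi^2$-enhanced parts of it. They also argued that $\Delta$ is independent of $W$ to all orders, up to powers of $m/W$, and noted that a proof was missing. Recent dead cone analyses still rest on the MLLA \cite{kop}, and the Lund multiplicity of heavy quark jets is known to the same accuracy \cite{panscales}. Higher orders are available for massless partons \cite{kvy,medves,wang}. To my knowledge, no correction to (\ref{mlla}) has been obtained in full.

Write $a(\mu)=\alpha_s(\mu)/2\pi$, and let $n_f$ count the light flavours. Let $N$ and $N'$ be $N_{\qq}$ and $\dd N_{\qq}/\dd\ln W^2$ at $W=W_0$. The result of this paper is
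\begin{equation}\label{main}
\boxed{\;\Delta(W)=U(W)\Big\{N+a(m)\Big[C_A\Big(3\zeta_2-\frac34\Big)N-Z\,N'\Big]-B_0+\ord\big(a^2(m)N\big)\Big\}\;}
\end{equation}
with
\begin{align}
Z&=C_A\Big(\frac{55}{6}\zeta_2-2\zeta_3-\frac{11}{8}\Big)+C_F\Big(8\zeta_3-\frac92\Big)
+n_f\Big[\zeta_2-\frac14-\frac{C_F}{C_A}\Big(\frac83\zeta_2-\frac76\Big)\Big],\label{Z}\\
U(W)&=1+\frac{\gamma_+}{b_+}\,[a(m)-a(W)],\qquad
\gamma_+=C_F\Big(C_F-\frac{C_A}{2}\Big)\Big(\frac{13}{2}-6\zeta_2+4\zeta_3\Big).\label{U}
\end{align}
Here $b=(11C_A-2n_f)/6$, and $b_+=b-1/3$ includes the heavy flavour. Since $N'/N\simeq\sqrt{C_Aa}$, the two terms in the square bracket of (\ref{main}) are of relative order $\alpha_s$ and $\alpha_s^{3/2}$. The integration constant $B_0$ is non-perturbative and depends on neither $m$ nor $W$. For $m\to\infty$ it is smaller than the error term.

The derivation assumes the usual soft and collinear factorization of QCD at leading power. Powers of $m/W$ and $\Lambda/m$ are dropped throughout. No cascade model, angular ordering approximation or hadronization model is used. Section~\ref{sec:energy} treats the dependence on $W$, and the remaining sections the dependence on $m$.

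%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Energy Dependence}\label{sec:energy}

For $W\gg m$ the inclusive spectra are convolutions of massless coefficient functions with fragmentation functions $D_i$, which contain all the mass dependence \cite{mn}. The gluon and flavour singlet terms are the same for both currents. They cancel in the difference, and the $1/x$ singularities of soft gluon emission cancel with them. The deficit is therefore an ordinary non-singlet first moment:
\begin{equation}\label{ns}
\Delta(W)=C(a(W))\,d(W),\qquad
d(\mu)=\int_0^1\!\dd x\,(D_{\rm q}+D_{\rm\bar q}-D_{\rm Q}-D_{\rm\bar Q})(x,\mu).
\end{equation}
Through $\ord(a)$ every event contains exactly one quark and one antiquark, so $C=1+\ord(a^2)$.

The moment $d$ evolves with the sum $P^V_{\rm qq}+P^V_{\qq}$ of valence kernels. Flavour conservation makes the first moment of their difference vanish. Hence
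\begin{equation}\label{nsevol}
\frac{\dd\ln d}{\dd\ln\mu^2}=2\int_0^1\!\dd x\,P^V_{\qq}(x)=\gamma_+a^2+\ord(a^3).
\end{equation}
At two loops $P^V_{\qq}$ is the same for time-like and space-like evolution \cite{cfp}. Thus $\gamma_+$ is the known anomalous dimension of the Gottfried sum \cite{rs,bkm}, quoted in (\ref{U}). Integrating with $\dd a/\dd\ln\mu^2=-b_+a^2$ gives $U(W)$. In QCD $\gamma_+=-0.320$, so $\Delta$ is not exactly constant. The effect comes from the interference of identical quarks, and it is formally of the same order as the first correction to (\ref{mlla}).

At large $N_c$, on the other hand, $\Delta$ is constant to all orders. To see this, work in the massless theory in $4-2\eps$ dimensions. Count the quarks and antiquarks which have the flavour of the current, minus those of another flavour. Quark loops not attached to a current drop out. Each cut diagram is then weighted by the number of cut propagators on the loops which carry the currents.

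In the leading diagrams both currents lie on one loop, and this loop bounds a disc which contains the rest of the diagram. The cut crosses the loop an even number of times, and at least twice. If it did so four or more times, there would be four points on the boundary which belong alternately to the amplitude and to its conjugate. Each of these two subdiagrams is connected. The two pairs of points would then be joined by disjoint paths within the disc, which is impossible.

The weight is therefore always 2, and the normalized moment equals 2 for every $\eps$. It has neither poles nor finite corrections, so $C=1$ and $d$ does not evolve. The analogous non-planarity of the corrections to the Gottfried sum was found at low orders, and conjectured in general, in \cite{bkm}.

The argument is unchanged if the events pass an infrared safe, flavour blind selection whose scales are all large compared with $m$. It also holds if the decay products are counted. At large $N_c$ the difference is thus the same for every well separated three-jet topology. This extends the MLLA statement of \cite{dfko} to all orders, and supports the constant b quark offset used in the $C_A/C_F$ fit reported in \cite{passon}.

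It remains to evaluate (\ref{ns}) at one energy. Once powers of $m/W$ are dropped, each order of a short-distance coefficient is a polynomial in $\varphi=\ln(W^2/m^2)$. I denote by $[\,\cdot\,]_1$ the value of this polynomial at $\varphi=1$, which corresponds to $W=W_0$. This operation respects sums and products. Loops of Q affect $N_{\qq}$ only at relative order $a^2$, so
\begin{equation}\label{reduce}
\Delta(W)=U(W)\big\{N-[N_{\QQ}]_1+\ord(a^2N)\big\}.
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Multiplicity from a System of Hard Partons}\label{sec:rg}

I use factorization in the form of \cite{ch,bnrs}. The mean multiplicity in a hard process is an average $\langle\cN\rangle$ over states of on-shell hard partons, calculated in $4-2\eps$ dimensions. The colour matrix $\cN$ is the mean number of hadrons which such a state produces at long distances. It is process independent and is renormalized in the $\overline{\rm MS}$ scheme. Its evolution in $t=\ln\mu^2$ is fixed by the infrared poles of the hard cross sections.

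Hadron number is additive, and the long-distance evolution conserves probability. Hence $\cN$ is the sum of a soft term, which depends only on colours and velocities, and of one collinear term for each massless parton. A collinear term depends on the parton energy only through the single logarithm left by its rapidity divergence \cite{anomaly}. I write
\begin{equation}\label{op}
\cN=J_{\rm q}n_{\rm q}+J_{\rm g}n_{\rm g}+J_{\rm Q}n_{\rm Q}+K\cL+X,\qquad
\cL=-\sum_{i<j}T_i\!\cdot\!T_j\,\ln(2\hat p_i\!\cdot\!\hat p_j).
\end{equation}
The $n_i$ count hard partons, including antiparticles. I set $\hat p=p/\mu$ for a massless parton and $\hat p=p/W_0$ for a heavy quark. The coefficients $J_i(\mu)$ and $K(\mu)$ do not depend on $m$. They are defined by requiring the remainder $X$ to vanish on the colour singlet states $\qq$, $\QQ$ at large $\varphi$, and gg of mass $\mu$. The same $K$ serves for $\qq$ and $\QQ$, because $C_FK$ is the height of the rapidity plateau between two triplet charges.

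The operator $\cL$ is a full colour version of the Lund $\lambda$ measure \cite{lambda}. Its mixing with parton number corresponds to the DGLAP--BFKL mixing used for massless partons in \cite{ccsz,wang}.

At one loop the first four operators in (\ref{op}) mix only among themselves. Consider first the parton numbers. By unitarity their poles are opposite to those of the virtual correction, which are given for massive and massless partons in \cite{cdt}. With $\gamma_{\rm q}=3C_F/2$ and $\gamma_{\rm g}=b$ one finds
\begin{equation}\label{poles}
n_{\rm q}+n_{\rm g}:\quad
a\sum_{i\ \rm massless}\Big(\frac{C_i}{\eps^2}+\frac{\gamma_i}{\eps}\Big)-\frac{2a}{\eps}\,\cL,
\qquad\qquad
n_{\rm q}:\quad-\frac{2n_f}{3}\,\frac a\eps\,n_{\rm g}.
\end{equation}
The second pole comes from ${\rm g}\to\qq$. The factor $\sqrt e$ in $\hat p$ accounts for the term $aC_F/\eps$ of each heavy quark.

Now consider $\cL$. By colour conservation, a collinear splitting $P\to1+2$ changes it by
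$-T_1\!\cdot\!T_2\ln(s_{12}/z_1z_2\mu^2)+C_1\ln z_1+C_2\ln z_2$.
This does not involve the other partons, so it produces number operators only. For a soft gluon $k$, put $e_i=p_i/(p_i\!\cdot\!k)$, and let $\cL_+^{ab}$ be the operator with this gluon included. The real and virtual terms combine to
\begin{align}
&-\sum_{i,j}e_i\!\cdot\!e_j\Big(T_i^a\cL_+^{ab}T_j^b-\tfrac12\{T_i\!\cdot\!T_j,\cL\}\Big)
=\sum_{i<j}T_i\!\cdot\!T_j\,(e_i-e_j)^2\,\frac{C_A}{2}\ln\frac{k_{ij}^2}{\mu^2},\label{dipole}\\
&\qquad k_{ij}^2=\frac{2(p_i\!\cdot\!k)(p_j\!\cdot\!k)}{p_i\!\cdot\!p_j}.\nonumber
\end{align}
This follows from $if^{acb}T_i^aT_i^b=\frac12C_AT_i^c$ and $[T_i^a,[T_j^a,T_i\!\cdot\!T_j]]=-C_A\,T_i\!\cdot\!T_j$ for $i\neq j$. The term with generators on three different partons is odd under $i\leftrightarrow j$ and cancels. The poles of the integral of (\ref{dipole}) are linear in the rapidity length of each dipole. They give $\cL$ and number operators again.

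The poles (\ref{poles}) show that the bare coefficient of $\cL$ is
\begin{equation}\label{KB}
K_{\rm bare}=K+\frac{2a}{\eps}J_{\rm g}+\ord(aK,\,a^2J).
\end{equation}
Together with the explicit derivative $\partial_t\cL=-\frac12\sum_{\rm massless}C_i$, they give
\begin{align}
\dot K&=2aJ_{\rm g},\qquad
\dot J_{\rm q}=\tfrac12C_FK-\tfrac32C_F\,aJ_{\rm g},\nonumber\\
\dot J_{\rm g}&=\tfrac12C_AK-a\big[bJ_{\rm g}+\tfrac23n_f(J_{\rm g}-J_{\rm q})\big],\label{rg}
\end{align}
up to terms $\ord(aK,a^2J)$. A dot denotes $\dd/\dd t$.

The growing solution has $J_{\rm q}/J_{\rm g}=C_F/C_A+\ord(\sqrt a)$ and $\dot J_{\rm g}/J_{\rm g}\simeq\sqrt{C_Aa}$. At $\mu\sim m$, therefore, $J_{\rm q,g}=\ord(N)$ and $K=\ord(a^{1/2}N)$, and the errors in (\ref{rg}) are $\ord(a^{3/2}N)$. To this accuracy
\begin{equation}\label{h}
\dot J_{\rm g}=\tfrac12C_AK-h\,aJ_{\rm g},\qquad
h=\frac{11}{6}C_A+\frac{n_f}{3}\Big(1-\frac{2C_F}{C_A}\Big).
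\end{equation}
These equations reproduce the MLLA growth rate $\sqrt{C_Aa}-a(h/2-b/4)$.

An integration over $t$ turns $\ord(a^pN)$ into $\ord(a^{p-1/2}N)$. By the closure just shown, $X$ is first generated at two loops, at a rate $\ord(a^2N)$. Hence $X=\ord(a^{3/2}N)$. An explicit logarithm of $\mu$ in $X$ multiplies single-parton terms only. It therefore feeds back only into the $J_i$ of massless partons, and within the errors of (\ref{rg}). Finally, $X$ vanishes on the Born states used below. Its contribution there is $\ord(a^{5/2}N)$ and can be dropped.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Soft Radiation at the Edge of the Dead Cone}\label{sec:soft}

Replace the heavy quarks by two time-like Wilson lines with rapidities $\pm\varphi/2$. Keep the final states whose total transverse momentum is below a scale $\kappa\gg\Lambda$. Let $N_\kappa$ be their mean multiplicity, and define
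$$
B(\kappa)=[N_\kappa]_1 .
$$
This function does not depend on $m$. To obtain it with an error $\ord(a^2N)$, I need its derivative with an error $\ord(a^{5/2}N)$. By (\ref{op}) this requires $\langle\cL\rangle$ at one loop and the parton numbers at two loops. I differentiate the bare expressions with respect to $\ln\kappa^2$ and then set $\mu=\kappa$.

A single gluon is emitted with probability
\begin{equation}\label{eik}
\dd P_{\rm eik}=2aC_F\,c_\eps\Big(\frac{\mu^2}{k_T^2}\Big)^{\eps}\frac{\dd k_T^2}{k_T^2}\,w(y)\,\dd y,
\qquad w=-\tfrac14k_T^2(e_1-e_2)^2,
\end{equation}
where $c_\eps=e^{\eps\gamma_E}/\Gamma(1-\eps)=1+\ord(\eps^2)$ and $\int w\,\dd y=\varphi\coth\varphi-1$. At large $\varphi$,
$$
w=u^2,\qquad k_{12}^2=\frac{k_T^2}{u},\qquad u=\frac1{1+e^{2|y|-\varphi}} .
$$
Thus $u\to1$ on the plateau and $u\to0$ inside the dead cones. Since $|\dd y|=\dd u/[2u(1-u)]$, the two ends together give the rule
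\begin{equation}\label{rule}
\Big[\int\!\dd y\,w\,g(u)\Big]_1=\int_0^1\frac{u\,\dd u}{1-u}\,[g(u)-g(1)].
\end{equation}
For $g=1$, $-\ln u$ and $\frac12\ln^2u$ this equals $0$, $\zeta_2-1$ and $\zeta_3-1$, respectively.

The first of these values simplifies the calculation. Under $[\,\cdot\,]_1$ the one-gluon probability vanishes for every $\eps$. So do its coupling renormalization, the $C_F^2$ terms from independent emission, and the $\ord(a)$ correction to the normalization. The emission of a light $\qq$ pair vanishes too. The pair comes from an off-shell gluon of transverse mass $m_T$, for which $-(e_1-e_2)^2=4w(y)/m_T^2$ with the same $w$.

For $\cL$, equations (\ref{dipole}) and (\ref{rule}) give
\begin{equation}\label{Lsoft}
\frac{\dd[\langle\cL\rangle]_1}{\dd\ln\kappa^2}=aC_FC_A\,c_\eps(\zeta_2-1).
\end{equation}

Two terms of order $a^2C_FC_A$ remain in the cross section: one gluon with a loop correction, and two gluons. Both are proportional to $\kappa^{-4\eps}$. Let $2a^2C_FC_A\rho_1$ and $2a^2C_FC_A\rho_2$ be their derivatives with respect to $\ln\kappa^2$, taken under $[\,\cdot\,]_1$. The gluon number requires $\rho_1+2\rho_2=2(\rho_1+\rho_2)-\rho_1$, so the two-gluon matrix element need not be integrated.

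The sum $\rho_1+\rho_2$ is fixed by the renormalization of the cross section with the cusp anomalous dimension. At large $\varphi$ this is \cite{kr}
\begin{equation}\label{cusp}
\Gamma_{\rm cusp}=2aC_F(\varphi-1)\Big\{1+a\Big[C_A\Big(\frac{67}{18}-\zeta_2\Big)-\frac59n_f\Big]\Big\}
+2a^2C_FC_A(1-\zeta_3).
\end{equation}
Only the last term survives at $\varphi=1$. The two-loop pole of the cross section is then $-a^2C_FC_A(1-\zeta_3)/\eps$, and
\begin{equation}\label{sum}
\rho_1+\rho_2=1-\zeta_3+\ord(\eps).
\end{equation}

For $\rho_1$ I use the unrenormalized one-loop soft current for massive emitters \cite{bcm,cm}. Its limit when one mass vanishes is smooth, and this is the limit needed near each end of the plateau. It is given by Eqs.~(7), (8) and (15) of \cite{bcm} with $\alpha_i/2=1-u$. The loop correction multiplies (\ref{eik}) by
\begin{equation}\label{current}
-aC_A\Big(\frac{\mu^2u}{k_T^2}\Big)^{\eps}
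\Big[\frac1{\eps^2}-\frac52\zeta_2+\frac{1-u}{2u}\ln^2(1-u)+\ord(\eps)\Big].
\end{equation}
With (\ref{rule}),
\begin{equation}\label{rho1}
\rho_1=\frac{\zeta_2-1}{\eps}-(\zeta_3-1)-\frac12\int_0^1\!\dd u\,\ln^2(1-u)
=\frac{\zeta_2-1}{\eps}-\zeta_3 .
\end{equation}

Inserting (\ref{Lsoft}), (\ref{sum}) and (\ref{rho1}) into (\ref{op}) yields
$$
\dot B=C_FC_A\Big\{a\,c_\eps(\zeta_2-1)K_{\rm bare}
+2a^2J_{\rm g}\Big[2-\zeta_3-\frac{\zeta_2-1}{\eps}\Big]\Big\}.
$$
The pole cancels against the one in (\ref{KB}), as it must. What is left is
\begin{equation}\label{Bdot}
\dot B=C_FC_A\big[(\zeta_2-1)\,aK+2(2-\zeta_3)\,a^2J_{\rm g}\big]+\ord(a^{5/2}N).
\end{equation}
From (\ref{rg}), (\ref{h}) and $\dot a=-ba^2$ one has, with the same error,
$$
\frac{\dd}{\dd t}(2aJ_{\rm g})=C_A\,aK-2(h+b)\,a^2J_{\rm g},\qquad
\frac{\dd}{\dd t}(aK)=2a^2J_{\rm g}.
$$
The solution of (\ref{Bdot}) is therefore
\begin{equation}\label{B}
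B=B_0+aC_F\Big\{2(\zeta_2-1)J_{\rm g}+\big[C_A(2-\zeta_3)+(\zeta_2-1)(h+b)\big]K\Big\}+\ord(a^2N).
\end{equation}

This way of counting gluons can be tested on a known quantity. Take $n_f=0$ and apply the same steps to the coefficient of $\varphi-1$. They give $\dot K=2aJ_{\rm g}[1+aC_A(\frac{67}{9}-5\zeta_2)]$. The one-loop poles of $\cL$ multiply the term $\frac12C_AK$ in (\ref{h}) by $1+aC_A\zeta_2$. The larger eigenvalue of this system is
$$
\sqrt{C_Aa}\,\Big[1+C_Aa\Big(\frac{1193}{288}-2\zeta_2\Big)\Big]-\frac{11}{12}C_Aa .
$$
It agrees with the first moment of $P^T_{\rm gg}$ in Eq.~(3.7) of \cite{kvy}, which was obtained by a resummation based on the three-loop splitting functions.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Hard Radiation and Recoil}\label{sec:hard}

Now set $\kappa=\mu=m$. The Born terms of $N_{\QQ}$ and $N_\kappa$ are equal. Under $[\,\cdot\,]_1$ their difference contains no large logarithm, so one loop is sufficient. At this order the virtual corrections cancel against the normalization.

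A real gluon raises $n_{\rm g}$ by one. It changes $\cL$ by
$$
\frac{C_A}{2}\ln\frac{k_{12}^2}{m^2}+C_F\ln z,\qquad z=\frac{2p_1\!\cdot\!p_2}{W^2},
$$
where $p_{1,2}$ are the quark momenta after the emission. For Wilson lines $z=1$. Let $\dd P$ be the exact one-gluon probability, and restrict $\dd P_{\rm eik}$ to $k_T<m$. Define
\begin{equation}\label{Hdef}
aC_F\,H(\nu,\delta)=\Big[\int(\dd P-\dd P_{\rm eik})\Big(\frac{k_{12}^2}{m^2}\Big)^{\nu}z^{\delta}\Big]_1 .
\end{equation}
Then
\begin{equation}\label{match}
[N_{\QQ}]_1=B(m)+aC_F\Big[J_{\rm g}+K\Big(\frac{C_A}{2}\partial_\nu+C_F\partial_\delta\Big)\Big]H\Big|_{\nu=\delta=0}+\ord(a^2N).
\end{equation}

The mass removes the collinear singularities in (\ref{Hdef}), and the soft singularity cancels in the difference. Thus $H$ is analytic at the origin and can be computed in four dimensions. For small $\nu>0$ it splits into three convergent parts, $H=H_0+H_c-H_s$.

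The first part is the massless integral. With $y_i=2p_i\!\cdot\!k/W^2$ and $z=1-y_1-y_2$,
\begin{align}
H_0&=e^{\nu}\!\int\!\dd y_1\dd y_2\,\Big(\frac{y_1y_2}{z}\Big)^{\nu}z^{\delta}
\Big[\frac{2z}{y_1y_2}+\frac{y_1}{y_2}+\frac{y_2}{y_1}\Big]\nonumber\\
&=2e^{\nu}\,\frac{\Gamma(\nu)\Gamma(1+\nu)\Gamma(1+\delta-\nu)}{\Gamma(2+\delta+\nu)}
\Big[\frac{1+\delta-\nu}{\nu}+\frac{1+\nu}{2+\delta+\nu}\Big].
\end{align}

The second part is the change due to the mass. At leading power it comes from the two quasi-collinear regions. In each of them \cite{cdt}
$$
\dd P=aC_F\,\dd x\,\frac{\dd k_T^2}{D}\Big[\frac{2z}{x}+x-\frac{2xz\,m^2}{D}\Big],\qquad D=k_T^2+x^2m^2 .
$$
Here $x=1-z$ is the momentum fraction of the gluon, $k_T$ is measured from the jet axis, and $k_{12}^2=D/z^2$. Subtract the same expression at $m=0$. The integral of $D^{\nu-1}-(k_T^2)^{\nu-1}$ over $k_T^2$ is $-(xm)^{2\nu}/\nu$, and that of $D^{\nu-2}$ is $(xm)^{2\nu-2}/(1-\nu)$. The two regions together give
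\begin{align}
H_c&=-\frac2\nu\int_0^1\!\dd x\,x^{2\nu}z^{\delta-2\nu}\Big[\frac{2z}{(1-\nu)x}+x\Big]\nonumber\\
&=-\frac2\nu\,\frac{\Gamma(1+2\nu)\Gamma(1+\delta-2\nu)}{\Gamma(2+\delta)}
\Big[\frac{1+\delta-2\nu}{\nu(1-\nu)}+\frac{1+2\nu}{2+\delta}\Big].
\end{align}

The third part is the eikonal integral. By (\ref{eik}) and (\ref{rule}),
\begin{equation}
H_s=\frac2\nu\int_0^1\frac{u\,\dd u}{1-u}\,(u^{-\nu}-1).
\end{equation}

The required terms of the three expansions are
\begin{align*}
H_0&=\frac2{\nu^2}-\frac1\nu+\frac32+2\zeta_2-\Big(\frac{17}{12}+\zeta_2\Big)\nu
+\Big[\frac{5-8\zeta_2}{2\nu}+2\zeta_2-\frac72\Big]\delta+\dots,\\
H_c&=-\frac2{\nu^2}+\frac1\nu-8\zeta_2+(2+4\zeta_2)\nu
+\Big[-\frac{5-8\zeta_2}{2\nu}+8\zeta_3-2\zeta_2-1\Big]\delta+\dots,\\
H_s&=2(\zeta_2-1)+2(\zeta_3-1)\nu+\dots
\end{align*}
All poles cancel, and
\begin{equation}\label{H}
H=\frac72-8\zeta_2+\Big(\frac{31}{12}+3\zeta_2-2\zeta_3\Big)\nu+\Big(8\zeta_3-\frac92\Big)\delta+\dots
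\end{equation}

Two of these coefficients can be checked against standard results for final state radiation. In units of $aC_F$, the total cross section has the correction $3/2$, and the massive form factor contributes $8\zeta_2-2$ at $\varphi=1$. The difference is the constant in (\ref{H}). In the same units the pair mass spectrum is $2(\varphi-1+\ln z)(1+z^2)/(1-z)$. Its integral with weight $\ln z$ at $\varphi=1$ is $8\zeta_3-9/2$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Mass Dependence of the Deficit}

Equations (\ref{B}), (\ref{match}) and (\ref{H}) combine to
\begin{align}
-[N_{\QQ}]_1&=aC_F\Big[\Big(6\zeta_2-\frac32\Big)J_{\rm g}-\Xi\,K\Big]-B_0+\ord(a^2N),\label{JK}\\
\Xi&=C_A\Big(\frac{79}{24}+\frac32\zeta_2-2\zeta_3\Big)+C_F\Big(8\zeta_3-\frac92\Big)+(\zeta_2-1)(h+b),\nonumber
\end{align}
with all quantities taken at $\mu=m$.

Both $J_{\rm g}$ and $K$ can be expressed through the measurable light quark multiplicity. Applied to $\qq$ events, (\ref{op}) gives
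$$
N=2J_{\rm q}+C_FK+\ord(aN),\qquad N'=C_FK+\ord(aN).
$$
By (\ref{rg}) and (\ref{h}), the combination $C_FJ_{\rm g}-C_AJ_{\rm q}+\frac12(h-\frac32C_A)C_FK$ has a derivative $\ord(a^{3/2}N)$. It is therefore itself $\ord(aN)$, and
$$
C_FJ_{\rm g}=\frac{C_A}{2}N-\frac12\Big(h-\frac{C_A}{2}\Big)N'+\ord(aN).
$$
Inserting this into (\ref{JK}) and (\ref{reduce}) gives (\ref{main}) with
$$
Z=\Xi+\Big(3\zeta_2-\frac34\Big)\Big(h-\frac{C_A}{2}\Big).
$$
With $h$ from (\ref{h}) and $h+b=\frac{11}{3}C_A-\frac23n_fC_F/C_A$, this is (\ref{Z}). The derivation is complete.

For three colours the result reads
$$
\frac{\Delta(W)}{U(W)}=N+\frac{\alpha_s(m)}{2\pi}\big[12.55\,N-(40.72-0.036\,n_f)\,N'\big]-B_0+\ord(\alpha_s^2N).
$$
For b quarks $\gamma_+/b_+=-0.083$. The deficit then falls by less than $2\times10^{-4}$ of its value between 91 and 200\,GeV. This is below the neglected powers of $m/W$, and consistent with the constant difference seen at LEP.

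The corrections to the size of the deficit are much larger. As an illustration, take the inputs of \cite{dfko}, $\alpha_s(m_{\rm b})=0.23$ and $N=6.7$ charged particles, together with the MLLA slope $N'/N\simeq0.27$ for $n_f=4$. The complete $\ord(\alpha_s)$ term raises the deficit by 46\%, compared with 27\% from the parts evaluated in \cite{dfko}. The $\ord(\alpha_s^{3/2})$ term removes about 40\% of $N$ again. This leaves $\Delta\simeq7.1-B_0$, while the value extracted from data in \cite{dfko} is $7.96\pm0.23$.

Since the two corrections are so similar in size and $B_0$ is unknown, this is not a precision prediction at the b mass. It does show that the gap between the MLLA and the data cannot be judged from the $\ord(\alpha_s)$ term alone.

\end{document}
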